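\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Martingale Construction of Computable Lebesgue Spaces]
{A Martingale Construction of Computable Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D78; Secondary 46E30, 60E07}
\keywords{Computable presentations, Lebesgue spaces, stable laws, martingales}

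\begin{document}

\begin{abstract}
Xie and Zhao proved McNicholl's conjecture that $L^p[0,1]$ is computably
presentable whenever $p\in(1,2)$ is right-c.e. We give a short proof, for
real and complex scalars, that writes the presentation down explicitly. A
random series turns $L^q$-norms into $L^r$-norms for $r<q$, and it moves
vectors very little in $L^2$ when $r$ is close to $q$. Iterating it along
exponents that decrease to $p$ gives $L^2$-bounded martingales, whose limits
form the presentation. The proof needs only calculus, independence and
orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

To compute in a separable Banach space, one selects a sequence with dense
span and asks for an algorithm that evaluates the norms of its rational
linear combinations \cite{PER}. For $L^p[0,1]$ with $p$ computable, the
indicators of dyadic intervals will do. If $p$ is not computable, they will
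not, since the norm of the indicator of $[0,1/2]$ determines $p$. The
question is then whether some other sequence can serve.

Call a real $p$ \emph{right-c.e.}\ if the rationals greater than $p$ can be
computably enumerated. Brown, McNicholl and Melnikov \cite{BMM} showed that
if $1<p<2$ and $L^p[0,1]$ is computably presentable, then $p$ is right-c.e.
McNicholl \cite{McN} showed that for $p\ge2$ the exponent must even be
computable, and conjectured that for $1<p<2$ being right-c.e.\ is
sufficient. This was recently confirmed.

\begin{theorem}[Xie--Zhao {\cite[Theorem~1.7]{XZ}}]\label{thm:main}
For every right-c.e.\ real $p$ with $1<p<2$, both the real and the complex
space $L^p[0,1]$ are computably presentable.
\end{theorem}

As explained in \cite{XZ}, the theorem also settles a question of Downey
and Melnikov: a computable Banach space can have a separable dual that is
not computably presentable.

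The proof in \cite{XZ}, which is the only earlier one we know, fixes
rationals $q_n\downarrow p$ and builds a direct limit of finite-dimensional
$\ell_{q_n}$-spaces. Most of the work goes into identifying this limit with
$L^p[0,1]$. That step uses a Fra\"{\i}ss\'e-style construction adapted from
\cite{FLAMT}, an approximate intertwining, and a computable stability
modulus for almost isometric embeddings. The modulus in turn rests on the
Plotkin--Rudin equimeasurability theorem, Lusky's approximate
ultrahomogeneity theorem, and effective compactness of spaces of measures.

We give a proof of Theorem~\ref{thm:main} in which there is no space to
identify, because the construction takes place inside $L^p[0,1]$. Its one
ingredient is an explicit operator $T$, for $1<r<q<2$, such that
\[
 \|Tf\|_r=\kappa\|f\|_q,
 \qquad
 \|Tf-f\|_2^2=\frac{q-r}{2-q}\,\|f\|_2^2,
\]
where $\kappa$ does not depend on $f$. We apply these operators successively
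along $q_0>q_1>\cdots$. The increments are orthogonal and
$\sum_n(q_n-q_{n+1})$ is finite, so the iterates converge in $L^2$. The first
identity makes the norms of the limits computable, up to a common factor,
and the second makes the limits dense.

Several ideas come from earlier work. The isometric embedding of $L^q$ into
$L^r$ by stable variables is due to Bretagnolle, Dacunha-Castelle and
Krivine \cite{BDK}. McNicholl \cite{McN} made such an embedding effective
and used it to lower the exponent once during the construction of a
presentation. A chain of embeddings along $q_n\downarrow p$ is the starting
point of \cite{XZ}. Our operator is the series representation of stable
variables of LePage, Woodroofe and Zinn \cite{LWZ} (see also Marcus and
Pisier \cite{MP}), after a change of density. The resulting weights are of
the kind studied by Pitman and Yor \cite{PY}, and formula
\eqref{eq:charfn} below is a variant of Darling's formula for a sum divided
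by its largest term \cite{Darling}. What we add is the observation that
this form of the embedding is close to the identity, and the martingale
argument that this permits. None of the cited results is assumed in the
proof.

Section~\ref{sec:prelim} fixes notation. The operator $T$ is constructed in
Section~\ref{sec:embedding}, and Section~\ref{sec:construction} iterates it
to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The scalar field $\F$ is $\R$ or $\C$, and $\Q_\F=\F\cap(\Q+i\Q)$. We write
$L^p$ for $L^p([0,1];\F)$.

\begin{definition}[Pour-El and Richards \cite{PER}]
A sequence $(b_i)$ in a Banach space is a \emph{computable presentation} if
its span is dense and there is an algorithm that, given
$a_0,\dots,a_l\in\Q_\F$ and $k\in\N$, approximates
$\|\sum_{i\le l}a_ib_i\|$ to within $2^{-k}$.
\end{definition}

We view $[0,1]$ as a probability space and ignore null sets. The binary
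digits of a point are independent fair bits. Using a computable bijection
$\N\times\N\to\N$, distribute them into infinitely many infinite sequences,
and read these as the binary expansions of independent uniform variables
$x_0,x_1,\ldots\in[0,1]$. Let $H_n\subseteq L^2$ be the closed subspace of
functions of $(x_0,\dots,x_{n-1})$; in particular, $H_0$ consists of the
constants. Let $D_n$ be the set of $\Q_\F$-valued functions that depend on
only finitely many digits of $x_0,\dots,x_{n-1}$. The sets $D_n$ increase,
and $D_n$ is dense in $H_n$. Their union is the set of all dyadic step
functions with values in $\Q_\F$, so it is dense in $L^p$ for
$1\le p<\infty$.

A \emph{name} of $f\in H_n$ is a sequence $(s_k)$ in $D_n$ with
$\|f-s_k\|_2\le2^{-k}$. From names of finitely many vectors one can compute
a name of any given $\Q_\F$-linear combination. For rational $q\in[1,2]$,
the norm $\|f\|_q$ is computable from $q$ and a name of $f$, because
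$\|s_k\|_q^q$ is an explicit finite sum and $\|f-s_k\|_q\le\|f-s_k\|_2$.

For $0<\rho<2$, put
$c_\rho=\rho\int_0^\infty(1-\cos t)\,t^{-\rho-1}\,dt\in(0,\infty)$.
By a change of variable and Tonelli's theorem, every real random variable
$Z$ satisfies
\begin{equation}\label{eq:cosine}
 \rho\int_0^\infty(1-\E\cos tZ)\,t^{-\rho-1}\,dt=c_\rho\,\E|Z|^\rho .
\end{equation}

\section{An effective embedding close to the identity}\label{sec:embedding}

In this section $q$ and $r$ are rationals with $1<r<q<2$.

\begin{theorem}\label{thm:step}
For each $n\in\N$ there are a linear operator $T:H_n\to H_{n+1}$ and a
constant $\kappa>0$ such that, for all $f\in H_n$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|Tf\|_r=\kappa\|f\|_q$;
\item $Tf-f$ is orthogonal to $H_n$, and
$\|Tf\|_2^2=\dfrac{2-r}{2-q}\,\|f\|_2^2$;
\item a name of $Tf$ can be computed from $n,q,r$ and a name of $f$.
\end{enumerate}
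\end{theorem}

The operator will add to $f$ independent copies of $f$ with random signs
and small random weights. To define the weights, let $U_1,U_2,\ldots$ be
independent and uniform on $[0,1]$, and put
\[
 \alpha_j=jq-r>0\quad(j\ge1),\qquad
 A_0=1,\qquad A_j=U_1^{1/\alpha_1}\cdots U_j^{1/\alpha_j},\qquad
 w_j=\E A_j^2 .
\]
Since $\E U_j^{2/\alpha_j}=\alpha_j/(\alpha_j+2)$, we have
$w_j=w_{j-1}\alpha_j/(\alpha_j+2)$. Thus the $w_j$ are rationals computable
from $j,q,r$.

\begin{lemma}\label{lem:weights}
We have $\alpha_{N+1}w_N\to0$ and
$\sum_{j>N}w_j=\alpha_{N+1}w_N/(2-q)$ for all $N\ge0$. In particular,
$\sum_{j\ge0}w_j=(2-r)/(2-q)$.
\end{lemma}

\begin{proof}
As $\alpha_{j+1}=\alpha_j+q$, the recursion for $w_j$ can be written
\[
 (2-q)w_j=\alpha_jw_{j-1}-\alpha_{j+1}w_j .
\]
So $\alpha_{N+1}w_N$ decreases to some $L\ge0$, and $\sum_jw_j$ converges by
telescoping. Since $w_N\ge L/\alpha_{N+1}$ and $\sum_j1/\alpha_j=\infty$, we
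must have $L=0$. Summing the display over $j>N$ gives the tail formula, and
$N=0$ gives the total.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $X_0,X_1,\ldots$ be i.i.d.\ symmetric real random variables of finite
variance, independent of $(U_j)$. Then $S=\sum_{j\ge0}A_jX_j$ converges in
$L^2$, and
\[
 c_r^{1/r}\|S\|_r=c_q^{1/q}\|X_0\|_q .
\]
\end{lemma}

\begin{proof}
The terms are orthogonal, so the series converges by
Lemma~\ref{lem:weights}. Let $\varphi(t)=\E\cos tX_0$, which by symmetry is
the characteristic function of $X_0$. For $t>0$ define
\[
 G(t)=q\int_0^t(1-\varphi(u))\,u^{-q-1}\,du,
 \qquad
 h(t)=\bigl(1+t^qG(t)\bigr)^{-1/q}.
\]
From $0\le1-\varphi(u)\le u^2\,\E X_0^2$ we get $0\le t^qG(t)\le Ct^2$ for a
constant $C$. Since $(1+x)^{-\beta}\ge1-\beta x$ for $x,\beta\ge0$, it
follows that
\begin{equation}\label{eq:hbound}
 0\le1-h(t)^\alpha\le C\alpha t^2\qquad(\alpha,t>0).
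\end{equation}
The function $(th(t))^{-q}=t^{-q}+G(t)$ has derivative
$-q\varphi(t)t^{-q-1}$. By the chain rule, for every real $\alpha$,
\begin{equation}\label{eq:ode}
 \frac{d}{dt}\bigl(th(t)\bigr)^\alpha
 =\alpha t^{\alpha-1}\varphi(t)h(t)^{\alpha+q}.
\end{equation}
We use this identity first with $\alpha=\alpha_j$ and then with $\alpha=-r$.

For $\alpha>0$, integrating \eqref{eq:ode} over $(0,t)$ and changing
variables gives
\[
 h(t)^\alpha
 =\int_0^1\varphi(tv^{1/\alpha})\,h(tv^{1/\alpha})^{\alpha+q}\,dv .
\]
With $\alpha=\alpha_j$, and with $tA_{j-1}$ in place of $t$, this says that
\[
 h(tA_{j-1})^{\alpha_j}
 =\E\bigl[\varphi(tA_j)\,h(tA_j)^{\alpha_{j+1}}
   \bigm|U_1,\dots,U_{j-1}\bigr].
\]
Hence, by induction on $N$,
\[
 h(t)^{q-r}
 =\E\Bigl[h(tA_N)^{\alpha_{N+1}}\prod_{j=1}^N\varphi(tA_j)\Bigr].
\]
By \eqref{eq:hbound} and $|\varphi|\le1$, deleting the factor
$h(tA_N)^{\alpha_{N+1}}$ changes this expectation by at most
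$Ct^2\alpha_{N+1}w_N$, which tends to $0$ by Lemma~\ref{lem:weights}. On the
other hand, conditioning on $(U_j)$ shows that $\sum_{j=0}^NA_jX_j$ has
characteristic function $\varphi(t)\,\E\prod_{j=1}^N\varphi(tA_j)$. Letting
$N\to\infty$, we obtain
\begin{equation}\label{eq:charfn}
 \E\cos tS=\varphi(t)h(t)^{q-r}\qquad(t>0).
\end{equation}

Now consider
\[
 R(t)=\bigl(th(t)\bigr)^{-r}-t^{-r}=\bigl(t^{-q}+G(t)\bigr)^{r/q}-t^{-r}.
\]
By \eqref{eq:charfn} and \eqref{eq:ode} with $\alpha=-r$, we have
$R'(t)=r(1-\E\cos tS)\,t^{-r-1}$. Since $r/q<1$, subadditivity of
$x\mapsto x^{r/q}$ gives $0\le R(t)\le G(t)^{r/q}$, so $R(0+)=0$. Also
$R(\infty)=G(\infty)^{r/q}$. Applying \eqref{eq:cosine} to $S$ and to $X_0$,
we conclude that
\[
 c_r\,\E|S|^r=\int_0^\infty R'(t)\,dt=G(\infty)^{r/q}
 =\bigl(c_q\,\E|X_0|^q\bigr)^{r/q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $y_0=(x_0,\dots,x_{n-1})$, and write $f\in H_n$ as $f(y_0)$. Distribute
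the digits of $x_n$, computably in $n$, to form independent uniform
variables $U_j,V_j\in[0,1]$ and $y_j\in[0,1]^n$ for $j\ge1$. If $\F=\R$, let
$\eps_j=\pm1$ according to the first digit of $V_j$. If $\F=\C$, let
$\eps_j=e^{2\pi iV_j}$. In both cases $\eps_j$ is uniform on the group of
unimodular scalars. Define
\begin{equation}\label{eq:T}
 Tf=f(y_0)+\sum_{j\ge1}\eps_jA_jf(y_j).
\end{equation}
Each $\eps_j$ has mean zero and is independent of the other $\eps_i$ and of
all the $U_i$ and $y_i$. So the terms with $j\ge1$ are orthogonal to one
another and to $H_n$. The $j$th term lies in $H_{n+1}$ and has squared norm
$w_j\|f\|_2^2$. By Lemma~\ref{lem:weights}, the series converges in
$H_{n+1}$ and (ii) holds.

For (i), enlarge the probability space by an independent variable $\eps$
with the same law as $\eps_1$. Then $\eps,\eps\eps_1,\eps\eps_2,\ldots$ are
again independent with that law. Therefore
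\[
 X_0=\Re\bigl(\eps f(y_0)\bigr),\qquad
 X_j=\Re\bigl(\eps\eps_jf(y_j)\bigr)\quad(j\ge1)
\]
satisfy the hypotheses of Lemma~\ref{lem:moment}, and
$\Re(\eps\,Tf)=\sum_{j\ge0}A_jX_j$. If $g$ is independent of $\eps$, rotation
invariance gives $\|\Re(\eps g)\|_\rho=\mu_\rho\|g\|_\rho$, where
$\mu_\rho=\|\Re\eps\|_\rho>0$. Lemma~\ref{lem:moment} now reads
$c_r^{1/r}\mu_r\|Tf\|_r=c_q^{1/q}\mu_q\|f\|_q$, which is (i).

For (iii), the operator norm of $T$ is known from (ii), so it suffices to
approximate $Ts$ in $L^2$ by elements of $D_{n+1}$ when $s\in D_n$. By
Lemma~\ref{lem:weights}, the terms of \eqref{eq:T} with $j>N$ have total
squared norm $\alpha_{N+1}w_N\|s\|_2^2/(2-q)$. This is a computable sequence
of rationals tending to $0$, so we can find $N$ making it as small as
required. In the finitely many remaining terms, $s(y_j)\in D_{n+1}$. The
functions $u^{1/\alpha_j}$ and $e^{2\pi iu}$ are computable on $[0,1]$, with
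computable moduli of uniform continuity. Truncating the binary expansions of
$U_1,\dots,U_j,V_j$ and rounding therefore approximates $\eps_jA_j$
uniformly, to any prescribed accuracy, by an element of $D_{n+1}$.
\end{proof}

For orientation only, here is the source of \eqref{eq:T}. If
$\Gamma_1<\Gamma_2<\cdots$ are the arrival times of an independent standard
Poisson process, then $\sum_{j\ge1}\eps_j\Gamma_j^{-1/q}f(y_j)$ is the
LePage series of a $q$-stable variable with scale proportional to $\|f\|_q$.
Divide it by its first coefficient, and compensate by multiplying the
measure by a constant times $\Gamma_1^{-r/q}$. The ratios
$(\Gamma_1/\Gamma_{j+1})^{1/q}$ then have the joint law of the $A_j$.

\section{A varying-exponent martingale construction}\label{sec:construction}

Let $p\in(1,2)$ be right-c.e. From an enumeration of the rationals above
$p$, compute rationals $2>q_0>q_1>\cdots$ with limit $p$. Let
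$T_n:H_n\to H_{n+1}$ and $\kappa_n$ be given by Theorem~\ref{thm:step} with
$q=q_n$ and $r=q_{n+1}$. For $m\ge n$ put $T_{n,m}=T_{m-1}\cdots T_n$, where
$T_{n,n}$ is the identity of $H_n$. Writing $\mathbf 1$ for the constant
function, set
\[
 K_n=\|T_{0,n}\mathbf 1\|_{q_n}=\kappa_0\cdots\kappa_{n-1}>0 .
\]
By Theorem~\ref{thm:step}(i),
\begin{equation}\label{eq:invariant}
 \|T_{n,m}f\|_{q_m}=\frac{K_m}{K_n}\,\|f\|_{q_n}
 \qquad(f\in H_n,\ m\ge n).
\end{equation}

\begin{lemma}\label{lem:limit}
For every $f\in H_n$, the limit $W_nf=\lim_mT_{n,m}f$ exists in $L^2$.
Moreover, $K=\|W_0\mathbf 1\|_p$ is positive, and
\[
 \|W_nf-f\|_2^2=\frac{q_n-p}{2-q_n}\,\|f\|_2^2,
 \qquad
 \|W_nf\|_p=\frac{K}{K_n}\,\|f\|_{q_n}.
\]
\end{lemma}

\begin{proof}
Write $f_m=T_{n,m}f$. By Theorem~\ref{thm:step}(ii),
$\|f_m\|_2^2=\frac{2-q_m}{2-q_n}\|f\|_2^2$, and $f_m-f_l$ is orthogonal to
$H_l$ whenever $m\ge l\ge n$. That is, $(f_m)$ is an $L^2$-bounded
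martingale, and
\[
 \|f_m-f_l\|_2^2=\|f_m\|_2^2-\|f_l\|_2^2
 =\frac{q_l-q_m}{2-q_n}\,\|f\|_2^2 .
\]
So $(f_m)$ is Cauchy in $L^2$. Taking $l=n$ and $m\to\infty$ gives the first
formula.

Next, $\|f_m-W_nf\|_{q_m}\le\|f_m-W_nf\|_2\to0$. Also
$\|W_nf\|_{q_m}\to\|W_nf\|_p$ by dominated convergence, with majorant
$1+|W_nf|^2$. Hence $\|f_m\|_{q_m}\to\|W_nf\|_p$. For $n=0$ and
$f=\mathbf 1$ this says that $K_m\to K$, and $K>0$ because
$\|W_0\mathbf 1\|_2\ge1$. The second formula follows by letting $m\to\infty$
in \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Effectively enumerate the pairs $(n,s)$ with $s\in D_n$, and put
\[
 b_{n,s}=K^{-1}W_ns\in L^2\subseteq L^p .
\]
We show that these vectors form a computable presentation of $L^p$.

If $s\in D_l$, then $s\in D_n$ for all $n\ge l$, and Lemma~\ref{lem:limit}
gives
\[
 \|Kb_{n,s}-s\|_p\le\|W_ns-s\|_2
 =\Bigl(\frac{q_n-p}{2-q_n}\Bigr)^{1/2}\|s\|_2\longrightarrow0
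 \qquad(n\to\infty).
\]
So the closed span of the $b_{n,s}$ contains $\bigcup_lD_l$, and is
therefore all of $L^p$.

Given a finite sum $\sum_ia_ib_{n_i,s_i}$ with $a_i\in\Q_\F$, let
$m=\max_in_i$ and $g=\sum_ia_iT_{n_i,m}s_i\in H_m$. The operators $W_n$ are
linear and satisfy $W_n=W_mT_{n,m}$ for $n\le m$, so the sum equals
$K^{-1}W_mg$. By Lemma~\ref{lem:limit},
\[
 \Bigl\|\sum_ia_ib_{n_i,s_i}\Bigr\|_p
 =\frac{\|g\|_{q_m}}{\|T_{0,m}\mathbf 1\|_{q_m}} .
\]
Finitely many applications of Theorem~\ref{thm:step}(iii) produce names of
$g$ and of $T_{0,m}\mathbf 1$. Since $q_m$ is rational and the denominator
is positive, the right-hand side is computable, uniformly in the data.
\end{proof}

The algorithm never approximates $p$, $K$ or $W_n$ with a known error. The
norm of the sum above is computed from $q_0,\dots,q_m$ alone. In particular,
an index of the presentation is computable from an index enumerating the
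rationals above $p$.

\end{document}
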